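\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tet}{K_4^{(3)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\bc}{\mathbf{c}}

\title{Extremal and stability results for the triangles\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transference theorems of Conlon and Gowers, Schacht, and Samotij concern subsets of a set whose elements are sampled independently. We prove optimal extremal and stability theorems for a random structure that is not of this kind, the $3$-uniform hypergraph of triangles of $G(n,p)$. We show that $n^{-1/3}$ is the threshold at which Tur\'an's tetrahedron problem has the same asymptotic answer in this hypergraph as in the complete one, and that above it the nearly extremal families resemble the dense ones. We also find the corresponding threshold for the cone over any graph that is not a matching, and hence for every $3$-graph with four vertices and at least two edges. At $p=Cn^{-1/3}$, there are $2^{\Theta(n^2)}$ families of triangles, but the random graph has entropy only $O(n^{5/3}\log n)$, so the union bounds behind the known methods are unavailable. We instead construct a dense model that controls any three faces of a tetrahedron, and show that the one remaining correlation cannot help a tetrahedron-free family.
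\end{abstract}

\section{Introduction}

For $3$-uniform hypergraphs ($3$-graphs) $\Gamma$ and $F$, let $\ex(\Gamma,F)$ be the largest number of edges in an $F$-free subhypergraph of $\Gamma$. The \emph{Tur\'an density} of $F$ is $\pi(F)=\lim \ex(K_n^{(3)},F)/\binom n3$. Intersecting $\Gamma$ with a randomly placed extremal $3$-graph shows that
\begin{equation}\label{eq:trivial}
\ex(\Gamma,F)\ge \pi(F)\,|\Gamma|.
\end{equation}
The best known instance of the problem of finding $\pi(F)$ is that of the \emph{tetrahedron} $\Tet$, posed by Tur\'an~\cite{Tu} in 1941. His construction gives $\pi(\Tet)\ge 5/9$, and the current upper bound is $0.557789$, see~\cite{JPILY}.

One can ask for which sparse random $\Gamma$ the bound~\eqref{eq:trivial} is asymptotically tight without knowing $\pi(F)$. The analogous question for graphs goes back to Frankl and R\"odl~\cite{FrRo}. For binomial random hypergraphs, it was answered by Conlon and Gowers~\cite{CoGo} and by Schacht~\cite{Sc}. The following is a special case of their results.

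\begin{thm}[\cite{CoGo,Sc}]\label{thm:known}
For every $\eps>0$, there is a $C$ such that if $r\ge Cn^{-1/3}$, then asymptotically almost surely (a.a.s.) the binomial random $3$-graph $\Gamma=G^{(3)}(n,r)$ satisfies $\ex(\Gamma,\Tet)\le(\pi(\Tet)+\eps)|\Gamma|$.
\end{thm}

Stability theorems, which describe all nearly extremal configurations, were transferred in~\cite{CoGo} and, more generally, by Samotij~\cite{Sa}. Together with the container method~\cite{BaMoSa,SaTh} and later counting results~\cite{AlBoLaMe,CoGoSaSc,Ne}, this gives an essentially complete theory, surveyed in~\cite{Co}. Throughout this theory, the objects that one deletes or colours are the ones that were sampled independently.

Classical extremal and Ramsey theory has no such restriction. The theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NeRo}, for example, is about colourings of the \emph{cliques} of a graph; see~\cite{BaRoSa} for recent work on colouring triangles. The first case to consider in the random setting is the $3$-graph $T(G)$ of triangles of $G=G(n,p)$, that is, the set of $2$-faces of the random clique complex. A triangle lies in about $p^3n$ copies of $K_4$, so one expects~\eqref{eq:trivial} to be tight for the tetrahedron as soon as $p\ge Cn^{-1/3}$. At that point, $T(G)$ has only $\Theta(n^2)$ edges, against $\Theta(n^{8/3})$ in Theorem~\ref{thm:known}.

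Neither of the existing approaches reaches this density. The probabilistic methods take a union bound over sets that make up a small constant proportion of the sample. Here this would require failure probabilities of the form $\exp(-\Omega(n^2))$, but $G$ is empty with probability $\exp(-O(n^{5/3}))$. The counting lemmas for sparse pseudorandom hypergraphs and complexes~\cite{AlDaSk,CoFoZh} need no union bound, but they rely on blow-ups of the configuration being counted. A typical $K_4$ in $G$ does not even extend to a $K_{2,2,2,1}$ until $p$ is of order $n^{-1/4}$. We note also that the generalised Tur\'an problem in random graphs~\cite{SaSh} is a different question: there one counts triangles but deletes edges.

In this paper, we show that $n^{-1/3}$ is nevertheless the threshold, both for the extremal and for the stability problem. To our knowledge, these are the first optimal results of this type for $T(G(n,p))$. Our main tool, Theorem~\ref{thm:main}, is stated in Section~\ref{sec:main}; we first describe the results themselves.

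\subsection{New results}

In all statements below, $G=G(n,p)$.

\subsubsection{The tetrahedron}

\begin{thm}\label{thm:tet}
For every $\eps>0$, there exist positive $c$, $C$, and $\xi$ such that the following holds.
\begin{enumerate}[(i)]
\item If $p\ge Cn^{-1/3}$, then a.a.s.\ every $H\subseteq T(G)$ with $|H|\ge(\pi(\Tet)+\eps)|T(G)|$ contains at least $\xi p^6n^4$ tetrahedra.
\item If $1/n\ll p\le cn^{-1/3}$, then a.a.s.\ $\ex(T(G),\Tet)\ge(1-\eps)|T(G)|$.
\end{enumerate}
\end{thm}

Since the nearly extremal dense $3$-graphs are not known, a stability theorem has to refer to them implicitly. Write $e_H(X,Y,Z)$ for the number of $(x,y,z)\in X\times Y\times Z$ with $xyz\in H$.

\begin{dfn}
A family $H\subseteq T(G)$ is \emph{$M$-simple} if one can give one of $M$ labels to each ordered pair of adjacent vertices so that membership of a triangle in $H$ depends only on the labels of its six ordered pairs. A $3$-graph $H^*$ on $[n]$ is a \emph{$\delta$-model} of $H$ if
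\[
|e_H(X,Y,Z)-p^3e_{H^*}(X,Y,Z)|\le\delta p^3n^3\quad\text{for all }X,Y,Z\subseteq[n].
\]
\end{dfn}

\begin{thm}\label{thm:stab}
For every $\delta>0$, there exist positive $\eps$, $M$, and $C$ such that if $p\ge Cn^{-1/3}$, then a.a.s.\ every $\Tet$-free $H\subseteq T(G)$ with $|H|\ge(\pi(\Tet)-\eps)|T(G)|$
\begin{enumerate}[(i)]
\item differs from an $M$-simple family in at most $\delta p^3n^3$ triangles, and
\item has a $\Tet$-free $\delta$-model.
\end{enumerate}
\end{thm}

The model in (ii) is itself nearly extremal, as one sees by taking $X=Y=Z=[n]$. Hence any description of the nearly extremal dense $3$-graphs by densities across a bounded vertex partition carries over to $T(G)$.

\subsubsection{Cones}

Let $J$ be a graph with no isolated vertices and with a vertex of degree at least two. Its \emph{cone} is the $3$-graph $\{e\cup\{z\}\colon e\in E(J)\}$, where $z$ is a new vertex. As usual,
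\[
m_2(J)=\max\left\{\frac{e(J')-1}{v(J')-2}\colon J'\subseteq J,\ v(J')\ge3\right\}\ge 1.
\]

\begin{thm}\label{thm:cones}
Let $F$ be the cone over $J$ and let $m=m_2(J)+1$. For every $\eps>0$, there exist positive $c$ and $C$ such that a.a.s.
\[
\frac{\ex(T(G),F)}{|T(G)|}\ \begin{cases}\le\pi(F)+\eps,&\text{if }p\ge Cn^{-1/m},\\ \ge1-\eps,&\text{if }1/n\ll p\le cn^{-1/m}.\end{cases}
\]
Moreover, Theorem~\ref{thm:stab} holds with $F$ and $n^{-1/m}$ in place of $\Tet$ and $n^{-1/3}$.
\end{thm}

For instance, the threshold for the tetrahedron with one face removed is $n^{-1/3}$, and the threshold for the cone over $K_t$ is $n^{-2/(t+3)}$. Theorems~\ref{thm:tet} and~\ref{thm:cones} cover all $3$-graphs with four vertices and at least two edges.

\subsubsection{The generalised triangle}

Where the dense problem is understood, the conclusion becomes explicit. Let $F_5=\{123,124,345\}$. Its stability theorem was transferred to $G^{(3)}(n,r)$ in~\cite{Sa}.

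\begin{thm}\label{thm:F5}
For every $\delta>0$, there exist positive $\eps$ and $C$ such that if $p\ge Cn^{-1/3}$, then a.a.s.\ the following holds. For every $F_5$-free $H\subseteq T(G)$ with $|H|\ge(\frac29-\eps)|T(G)|$, there is a partition $[n]=V_1\cup V_2\cup V_3$ such that all but at most $\delta p^3n^3$ triangles of $H$ meet all three parts.
\end{thm}

The exponent $1/3$ is again best possible. We stress that we do not obtain a transference theorem for all $F$. The thresholds for $K_5^{(3)}$ and for the Ramsey property of the tetrahedron in $T(G)$ remain open, see Remark~\ref{rem:limits}.

\subsection{Notation}

Let $V=[n]$. The symbol $\Ex$ denotes the average over independent uniform $x_1,x_2,\ldots\in V$. Let $\nu(x,y)=1/p$ if $xy\in E(G)$ and $\nu(x,y)=0$ otherwise, and let $\nu_t=\prod_{1\le i<j\le t}\nu(x_i,x_j)$. A function on the triangles of a graph is viewed as a symmetric function on $V^3$ that vanishes elsewhere, and we abbreviate $f(x_1,x_2,x_3)$ to $f_{123}$, and so on. For $k\colon V^2\to\mathbb R$ and $h\colon V^3\to\mathbb R$, let
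\begin{align*}
\cut{k}&=\max|\Ex\, k(x_1,x_2)u(x_1)v(x_2)|,\\
\|h\|_*&=\max|\Ex\,\nu_3\, h_{123}\,u(x_1,x_2)v(x_1,x_3)w(x_2,x_3)|,
\end{align*}
where $u$, $v$, and $w$ range over functions with values in $[-1,1]$.

A \emph{label set} is a finite set $\Sigma$ with an involution $c\mapsto\bar c$. A \emph{$\Sigma$-labelling} of a graph is a map $\chi$ from its ordered pairs of adjacent vertices to $\Sigma$ with $\chi(y,x)=\overline{\chi(x,y)}$. Any map $s$ on these pairs is recorded by the labelling $(x,y)\mapsto(s(x,y),s(y,x))$. The \emph{pattern} of an ordered clique $(x_1,\ldots,x_t)$ is $(\chi(x_i,x_j))_{i<j}$. If $\psi$ is a function of patterns, then $\psi(\chi)$ is its value at the pattern of $(x_1,\ldots,x_t)$, or $0$ if this tuple is not a clique. We always assume that $n$ is large.

\subsection{Outline}

Section~\ref{sec:prelim} collects known tools. In Section~\ref{sec:main}, we state the dense model theorem and prove a rounding lemma. The dense model theorem is proved in Section~\ref{sec:proof}, and the results above are derived in Section~\ref{sec:apps}.

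\section{Preliminaries}\label{sec:prelim}

\subsection{Subgraph counts}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item For every $\gamma>0$, there is a $C$ such that if $p\ge C/n$, then a.a.s.\ $\cut{\nu-1}\le\gamma$.
\item If $p\ge n^{-1/2}$, then a.a.s.\ every vertex has degree $(1+o(1))pn$ and lies in $(1+o(1))p^3n^2/2$ triangles, and $\Ex\,\nu_t=1+o(1)$ for $t\in\{2,3,4\}$.
\item If $p\ge n^{-1/3}$, then a.a.s.\ $\Ex\,\nu_4|h_{123}|\le(3\,\Ex\,\nu_3h_{123}^2)^{1/2}$ for all $h\colon V^3\to\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are standard consequences of the inequalities of Chernoff and Chebyshev, see~\cite{JaLuRu}. For (iii), let $D_{123}$ be the average of $\prod_{i\le3}\nu(x_i,y)$ over $y\in V$. Then $p^9n^5\,\Ex\,\nu_3D_{123}^2$ is the number of labelled copies of $K_5$ minus an edge plus the number of labelled copies of $K_4$. Both counts are concentrated, so a.a.s.\ $\Ex\,\nu_3D_{123}^2=1+(p^3n)^{-1}+o(1)\le3$. Apply the Cauchy--Schwarz inequality to $\Ex\,\nu_3D_{123}|h_{123}|$.
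\end{proof}

\subsection{Sparse regularity and counting}

A bipartite graph with parts $U$ and $W$ is \emph{$(\eps,p)$-regular} if its density differs by at most $\eps p$ from its density between any $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$. We use the regularity lemma of Kohayakawa and R\"odl~\cite{Ko} for several sets of ordered pairs at once. The usual proof gives this version, by summing the index over the sets.

\begin{thm}\label{thm:reg}
For all $\eps>0$, $K_0$, and $M$, there exist $K_1$ and $\gamma>0$ with the following property. Suppose that $\cut{\nu-1}\le\gamma$ and that $E_1,\ldots,E_M$ are sets of ordered pairs of adjacent vertices. Then there is a partition $V=V_0\cup\ldots\cup V_K$ with $K_0\le K\le K_1$, $|V_0|\le\eps n$, and $|V_1|=\ldots=|V_K|$ such that, for all but $\eps K^2$ pairs of distinct $a,b\in[K]$, every $E_i\cap(V_a\times V_b)$ is $(\eps,p)$-regular.
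\end{thm}

The next result is due to Conlon, Gowers, Samotij, and Schacht.

\begin{thm}[\cite{CoGoSaSc}]\label{thm:KLR}
For every graph $J$ with a vertex of degree at least two and every $\delta>0$, there is an $\eps>0$ such that for every $\eta>0$ there is a $C$ with the following property. If $p\ge Cn^{-1/m_2(J)}$, then a.a.s.\ the following holds. Let $U_i$, $i\in V(J)$, be disjoint sets of size $\ell\ge\eta n$. For $ij\in E(J)$, let $B_{ij}$ be an $(\eps,p)$-regular subgraph of $G[U_i,U_j]$ of density $\rho_{ij}p$. Let $Y$ count the choices of $x_i\in U_i$ with $x_ix_j\in B_{ij}$ for all $ij\in E(J)$.
\begin{enumerate}[(i)]
\item If all $\rho_{ij}\ge\delta$, then $Y>0$.
\item If $J$ is $K_3$ or $K_4$, then $Y\ge(\prod\rho_{ij}-\delta)p^{e(J)}\ell^{v(J)}$.
\end{enumerate}
\end{thm}

The main theorem of~\cite{CoGoSaSc} assumes that all $B_{ij}$ have the same number of edges, at least $dp\ell^2$ for a fixed $d>0$. It gives $Y>0$ and, for strictly balanced $J$, the count $(1\pm\delta)\prod\rho_{ij}\cdot p^{e(J)}\ell^{v(J)}$. To get the form above, take $d$ small and split each $B_{ij}$ at random into pieces with $\lceil dp\ell^2\rceil$ edges and a smaller remainder. For large $C$, all the pieces are $(2\eps,p)$-regular with positive probability, by Hoeffding's inequality and a union bound over $4^\ell$ pairs of subsets. Now sum over all choices of pieces, noting that $\rho_{ij}\le2$ by Lemma~\ref{lem:basic}(i).

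We need the following functional form of these two theorems.

\begin{lemma}\label{lem:count}
For $t\in\{3,4\}$, $M\in\mathbb N$, and $\eta>0$, there is a $C$ such that if $p\ge Cn^{-2/(t+1)}$, then a.a.s.\ the following holds.
\begin{enumerate}[(i)]
\item For every $\Sigma$-labelling $\chi$ of $G$ with $|\Sigma|\le M$, there is a $\Sigma$-labelling $\chi^*$ of $K_n$ such that $\cut{\nu\one_{\chi=c}-\one_{\chi^*=c}}\le\eta$ for all $c\in\Sigma$.
\item For all $\varphi_{ij},g_{ij}\colon V^2\to[-1,1]$, where $1\le i<j\le t$,
\[
\Big|\Ex\,\nu_t\prod\varphi_{ij}(x_i,x_j)-\Ex\prod g_{ij}(x_i,x_j)\Big|\le\eta+\sum\cut{\nu\varphi_{ij}-g_{ij}}.
\]
\item For all such $\varphi_{ij}$, we have $|\Ex\,\nu_t\prod\varphi_{ij}(x_i,x_j)|\le\eta+\cut{\nu\varphi_{12}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a labelling with at most $M'$ labels, where $M'\ge M$ is large in terms of $\eta$. Choose $\delta$ small in terms of $M'$ and $\eta$, and then $\eps$ and $1/K_0$ small in terms of $\delta$. Apply Theorem~\ref{thm:reg} to the sets $\{\chi=c\}$. For large $C$, all pairs of distinct clusters have density $(1\pm\eps)p$ in $G$. For distinct $a,b\in[K]$, let $g_c$ on $V_a\times V_b$ be the proportion of adjacent pairs in $V_a\times V_b$ that have label $c$. Let $g_c=1/|\Sigma|$ elsewhere. Then $\sum_cg_c=1$ and $g_c(x,y)=g_{\bar c}(y,x)$, and regularity gives
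\begin{equation}\label{eq:gc}
\cut{\nu\one_{\chi=c}-g_c}=O(\eps+1/K_0)\le\delta.
\end{equation}
Independently for all $x<y$, let $\chi^*(x,y)=c$ with probability $g_c(x,y)$. By Hoeffding's inequality, a.a.s.\ $\cut{\one_{\chi^*=c}-g_c}=o(1)$ for all $c$. This proves (i).

For a pattern $\bc=(c_{ij})$, let $\alpha(\bc)=\Ex\,\nu_t\prod\one_{\chi(x_i,x_j)=c_{ij}}$ and $\beta(\bc)=\Ex\prod g_{c_{ij}}(x_i,x_j)$. Summing Theorem~\ref{thm:KLR}(ii) over the $t$-tuples of distinct, pairwise regular clusters gives $\alpha(\bc)\ge\beta(\bc)-2\delta$. Since $\sum\alpha(\bc)=1+o(1)$ and $\sum\beta(\bc)=1$, it follows that
\begin{equation}\label{eq:patterns}
\sum_{\bc}|\alpha(\bc)-\beta(\bc)|\le5\delta M'^6.
\end{equation}

Now round each $\varphi_{ij}$ towards zero to a multiple of $\eta/200$, and let $\chi$ record the rounded values. Write $\varphi_{ij}(c)$ for the value recorded by the label $c$, and let $g'_{ij}=\sum_c\varphi_{ij}(c)g_c$. This function takes values in $[-1,1]$. By~\eqref{eq:gc} and~\eqref{eq:patterns},
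\[
\cut{\nu\varphi_{ij}-g'_{ij}}\le\eta/10\quad\text{and}\quad\Big|\Ex\,\nu_t\prod\varphi_{ij}-\Ex\prod g'_{ij}\Big|\le\eta/10.
\]
In a product of such bounded functions, fixing all variables except $x_i$ and $x_j$ shows that the average is at most the cut norm of the factor indexed by $ij$. Hence $|\Ex\prod g'_{ij}|\le\cut{g'_{12}}$ and, by telescoping, $|\Ex\prod g'_{ij}-\Ex\prod g_{ij}|\le\sum\cut{g'_{ij}-g_{ij}}$. These bounds give (iii) and (ii).
\end{proof}

\subsection{Supersaturation, removal, and stability}

\begin{thm}\label{thm:dense}
For every $3$-graph $F$ and every $\delta>0$, there is a $\xi>0$ such that the following holds for all $3$-graphs $H$ on $V$.
\begin{enumerate}[(i)]
\item \textup{(\cite{ErSi})} If $H$ has at most $\xi n^{v(F)}$ labelled copies of $F$, then $|H|\le(\pi(F)+\delta)\binom n3$.
\item \textup{(\cite{Go,NaRoSc,RoSk})} Under the same assumption, $H$ can be made $F$-free by deleting at most $\delta n^3$ edges.
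\item \textup{(\cite{KeMu})} If $H$ is $F_5$-free and $|H|\ge(\frac29-\xi)\binom n3$, then $V$ has a partition into three parts such that all but at most $\delta n^3$ edges of $H$ meet all three parts.
\end{enumerate}
\end{thm}

\section{Main results}\label{sec:main}

The \emph{faces} of a tetrahedron are $123$, $124$, $134$, and $234$. Our main theorem replaces a function on $T(G)$ by a function on all triples that has the same statistics on any three of these faces. It is essential that the comparison remains valid after weighting by an arbitrary function of the labels.

\begin{thm}\label{thm:main}
For every $\delta>0$, there exist $M$ and $C$ such that if $p\ge Cn^{-1/3}$, then a.a.s.\ the following holds. For every $f\colon T(G)\to[0,1]$ and every $E_0\subseteq E(G)$, there are a label set $\Sigma$ with $|\Sigma|\le M$, $\Sigma$-labellings $\chi$ of $G$ and $\chi^*$ of $K_n$, and a function $Q\colon\Sigma^3\to[0,1]$ with the following properties. The functions $q=Q(\chi)$ and $q^*=Q(\chi^*)$ are symmetric, $E_0$ is the set of edges with labels in some set $\Sigma_0=\bar\Sigma_0\subseteq\Sigma$, and:
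\begin{enumerate}[(a)]
\item For all $j\in\{0,1\}$, $\psi\colon\Sigma^3\to[-1,1]$, and $X,Y,Z\subseteq V$,
\[
\big|\Ex\,\nu_3\,f_{123}^j\,\psi(\chi)\one_{X\times Y\times Z}-\Ex\,(q_{123}^*)^j\,\psi(\chi^*)\one_{X\times Y\times Z}\big|\le\delta.
\]
\item For every set $S$ of at most three faces and every $\Psi\colon\Sigma^6\to[-1,1]$,
\[
\Big|\Ex\,\nu_4\,\Psi(\chi)\prod_{\sigma\in S}f_\sigma-\Ex\,\Psi(\chi^*)\prod_{\sigma\in S}q^*_\sigma\Big|\le\delta.
\]
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:limits}
We do not know whether (b) can be made to hold when $S$ consists of all four faces. This would give the removal lemma and the Ramsey theorem for tetrahedra in $T(G)$ when $p\ge Cn^{-1/3}$. Theorem~\ref{thm:main} does not rule out, for example, a family that contains an odd number of faces of almost every $K_4$, with any three faces looking independent.
\end{remark}

A family as in the remark has density $1/2$, which is less than $5/9$. The next lemma turns this observation into a general inequality. For a symmetric $q\colon V^3\to[0,1]$ that vanishes on triples with a repeated entry, let
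\[
\Lambda(q)=\Ex\,q_{123}\,q_{124}\,(q_{134}+q_{234}-1)_+\quad\text{and}\quad\mu(q)=\Ex\min\{q_{123},1-q_{123}\}.
\]
Theorem~\ref{thm:main} will show that $\Lambda(q^*)$ is small when $f$ is the indicator of a tetrahedron-free family. This is much weaker than $q^*$ having few tetrahedra, as the function $q=1/2$ shows.

\begin{lemma}\label{lem:round}
For every $\eps>0$, there is a $\gamma>0$ such that $\Lambda(q)\le\gamma$ implies
\[
\Ex\,q_{123}+\mu(q)/9\le\pi(\Tet)+\eps.
\]
\end{lemma}

\begin{proof}
Let $B$ be a uniformly permuted copy of an extremal $\Tet$-free $3$-graph on $V$. Each triple lies in $B$ with the same probability $\rho\ge\pi(\Tet)\ge5/9$. Independently, choose $\theta$ uniformly from $(0,1/2)$, and define the random $3$-graph
\[
A=\{q>1-\theta\}\cup\big(\{q>\theta\}\cap B\big).
\]
A triple of weight $q\le1/2$ lies in $A$ with probability $2q\rho$. A triple of weight $q>1/2$ does so with probability $2q-1+2(1-q)\rho$. In both cases, the probability equals $q+(2\rho-1)\min\{q,1-q\}$. Hence the expected value of $6|A|/n^3$ is at least $\Ex\,q_{123}+\mu(q)/9$.

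Fix four distinct vertices, let $q_1\ge q_2\ge q_3\ge q_4$ be the weights of their four faces, and let $s=(q_1+q_4-1)_+$. Suppose that all four faces are in $A$. Then $q_4>\theta$. One of the faces is not in $B$, so also $q_1>1-\theta$. These two inequalities hold with probability at most $2s$. Since $s\le q_4$, we have $s^3\le q_2q_3(q_1+q_4-1)_+$. The six pairs of faces are equivalent under permutations of the vertices, so $\Ex\,s^3\le6\Lambda(q)$. By Jensen's inequality, the number $t(A)n^4$ of labelled tetrahedra in $A$ has expected value at most $2(6\gamma)^{1/3}n^4$.

By Theorem~\ref{thm:dense}(i), there is a $\xi=\xi(\eps)>0$ such that every $3$-graph $A$ on $V$ satisfies $6|A|/n^3\le\pi(\Tet)+\eps/2+t(A)/\xi$. Take expectations and choose $\gamma$ so that $2(6\gamma)^{1/3}\le\eps\xi/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Any three faces of a tetrahedron share a vertex, so their statistics are triangle counts in the neighbourhood of that vertex. This neighbourhood is a random graph on about $pn$ vertices, and the condition $p\ge Cn^{-1/3}$ is exactly what is needed to count triangles in all of its subgraphs. There the values of $f$ sit on edges, so there is enough randomness. The price is that each neighbourhood has its own regular partition. Such a family of partitions is a labelling of the ordered edges of $G$ with boundedly many labels, and this can be transferred to $K_n$ by Lemma~\ref{lem:count}.

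The passage from neighbourhoods to the whole complex is in the spirit of Garland's method~\cite{Ga}, which Kahle~\cite{Ka} applied to the cohomology of random clique complexes. We use a counting lemma in the neighbourhoods in place of a spectral gap.

\subsection{Counting in neighbourhoods}

\begin{lemma}\label{lem:link}
For every $\eta>0$, there is a $C$ such that if $p\ge Cn^{-1/3}$, then a.a.s.\ all $h,h',h''\colon V^3\to[-1,1]$, symmetric or not, satisfy
\[
|\Ex\,\nu_4\,h_{123}\,h'_{124}\,h''_{134}|\le\eta+2\|h\|_*.
\]
\end{lemma}

\begin{proof}
Let $N_a$ be the neighbourhood of $a$ and let $n_a=|N_a|$. Conditioned on $N_a$, the graph $G[N_a]$ is distributed as $G(n_a,p)$. If $n_a\ge pn/2$, then $p^2n_a\ge C^3/2$. Call $a$ \emph{good} if $G[N_a]$ satisfies Lemma~\ref{lem:count}(iii) with $t=3$ and $\eta/2$. For large $C$, each vertex is good with probability $1-o(1)$. By Markov's inequality, a.a.s.\ only $o(n)$ vertices are bad. Note that goodness depends only on $G$. By Lemma~\ref{lem:basic}(ii) and (iii), the tuples in which $x_1$ is bad contribute $o(1)$ to the average.

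Let $a$ be good. The average conditioned on $x_1=a$ equals $(n_a/pn)^3=1+o(1)$ times
\[
\mathop{\Ex}_{x_2,x_3,x_4\in N_a}\nu(x_2,x_3)h(a,x_2,x_3)\cdot\nu(x_2,x_4)h'(a,x_2,x_4)\cdot\nu(x_3,x_4)h''(a,x_3,x_4).
\]
This has absolute value at most $\eta/2+\kappa_a$, where $\kappa_a$ is the cut norm of $\nu(\cdot,\cdot)h(a,\cdot,\cdot)$ on $N_a$. Choose $u_a,v_a\colon N_a\to[-1,1]$ such that
\[
\kappa_a=\mathop{\Ex}_{y,z\in N_a}\nu(y,z)h(a,y,z)u_a(y)v_a(z).
\]
Let $u(a,y)=u_a(y)$ and $v(a,z)=v_a(z)$ where these are defined, and let $u$ and $v$ vanish elsewhere. Then
\[
\frac1n\sum_{a\text{ good}}\Big(\frac{n_a}{pn}\Big)^2\kappa_a=\Ex\,\nu_3\,h_{123}\,u(x_1,x_2)v(x_1,x_3)\le\|h\|_*,
\]
and the lemma follows.
\end{proof}

\subsection{Choosing the labels}

For a labelling $\chi$ of $G$, let $f_\chi$ be the function that assigns to an ordered triangle the mean of $f$ over all ordered triangles with the same pattern. It is symmetric, because $f$ is symmetric and permuting the vertices permutes the patterns. The next lemma is proved by the usual energy increment argument of~\cite{AlFiKrSz,FrKa,Ta}.

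\begin{lemma}\label{lem:energy}
For every $\eta>0$ and every $\theta\colon\mathbb N\to(0,1)$, there is an $M$ with the following property. Suppose that $\Ex\,\nu_3\le2$, $f\colon T(G)\to[0,1]$, and $E_0\subseteq E(G)$. Then there are a labelling $\chi$ with $m\le M$ labels that records membership in $E_0$ and a refinement $\chi'$ of $\chi$ such that
\[
\Ex\,\nu_3(f_{\chi'}-f_\chi)^2\le\eta\quad\text{and}\quad\|f-f_{\chi'}\|_*\le\theta(m).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(\chi)=\Ex\,\nu_3f_\chi^2\in[0,2]$. If $\chi'$ refines $\chi$, then $\mathcal E(\chi')-\mathcal E(\chi)=\Ex\,\nu_3(f_{\chi'}-f_\chi)^2$.

Suppose that $\|f-f_\chi\|_*>\vartheta$. The maximum defining this norm is attained by functions $u,v,w$ with values $\pm1$. Refine $\chi$ to $\chi_1$ by recording their values, which multiplies the number of labels by $64$. The product $uvw$ depends only on the pattern under $\chi_1$, so
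\[
\vartheta<|\Ex\,\nu_3(f_{\chi_1}-f_\chi)uvw|\le\big(2(\mathcal E(\chi_1)-\mathcal E(\chi))\big)^{1/2}.
\]
This can be repeated at most $4/\vartheta^2$ times. Thus every $\chi$ with $m$ labels has a refinement $\chi'$ with at most $m\cdot64^{4/\theta(m)^2}$ labels such that $\|f-f_{\chi'}\|_*\le\theta(m)$.

Start with the two-label labelling that records $E_0$. Replace $\chi$ by $\chi'$ as long as $\mathcal E(\chi')-\mathcal E(\chi)>\eta$. This stops after at most $2/\eta$ steps.
\end{proof}

\subsection{Deducing Theorem~\ref{thm:main}}

Let $\eta=(\delta/20)^2$ and $\theta(m)=\delta/(100m^6)$, where we may assume that $\delta<1$. Let $M$ be given by Lemma~\ref{lem:energy}, and let $\eta_1=\theta(M)$. Choose $C$ so large that Lemma~\ref{lem:count}, for both values of $t$, and Lemma~\ref{lem:link} apply with $M$ and $\eta_1$. Assume that $G$ satisfies their conclusions and those of Lemma~\ref{lem:basic}.

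Given $f$ and $E_0$, take $\chi$ and $\chi'$ from Lemma~\ref{lem:energy}, and let $q=f_\chi$ and $q'=f_{\chi'}$. Write $q=Q(\chi)$, with $Q=0$ on the patterns that do not occur in $G$. Take $\chi^*$ from Lemma~\ref{lem:count}(i). Since $Q$ is invariant under the permutations of patterns induced by permuting vertices, $q^*=Q(\chi^*)$ is symmetric.

We first prove (b). Permuting the variables only replaces $\Psi$ by another function of the same kind, so we may assume that $S\subseteq\{123,124,134\}$. Replace $f$ by $q$ on the faces in $S$, one face at a time. After permuting $x_2,x_3,x_4$, each of the at most three errors has the form
\[
\Ex\,\nu_4\,\Psi(\chi)\,(f-q)_{123}\,k_{124}\,k'_{134},\qquad k,k'\in\{f,q,1\}.
\]
Write $f-q=(q'-q)+(f-q')$. By Lemma~\ref{lem:basic}(iii), the first summand contributes at most $\sqrt{3\eta}$ in absolute value. For the second, split the average according to the pattern $(c_{ij})\in\Sigma^6$. On a fixed pattern $\Psi$ is constant, and what remains is the average in Lemma~\ref{lem:link} with
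\begin{align*}
h_{123}&=(f-q')_{123}\,\one_{\chi(x_1,x_2)=c_{12}}\one_{\chi(x_1,x_3)=c_{13}}\one_{\chi(x_2,x_3)=c_{23}},\\
h'_{124}&=k_{124}\,\one_{\chi(x_1,x_4)=c_{14}}\one_{\chi(x_2,x_4)=c_{24}},\\
h''_{134}&=k'_{134}\,\one_{\chi(x_3,x_4)=c_{34}}.
\end{align*}
Since $\|h\|_*\le\|f-q'\|_*\le\theta(m)$, the $m^6$ patterns together contribute at most $m^6(\eta_1+2\theta(m))\le3\delta/100$. Therefore,
\[
\Big|\Ex\,\nu_4\Psi(\chi)\prod_{\sigma\in S}f_\sigma-\Ex\,\nu_4\Psi(\chi)\prod_{\sigma\in S}q_\sigma\Big|\le3\big(\sqrt{3\eta}+3\delta/100\big)\le\delta/2.
\]
The function $\Psi(\chi)\prod_{\sigma\in S}q_\sigma$ depends only on the pattern and is bounded by $1$. By Lemma~\ref{lem:count}(ii), the normalised counts of any one pattern under $\chi$ and under $\chi^*$ differ by at most $7\eta_1$. Passing from $(G,\chi)$ to $(K_n,\chi^*)$ thus costs at most $7M^6\eta_1\le\delta/2$. This proves (b).

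For (a) with $j=1$, the same splitting and the definition of $\|\cdot\|_*$ give
\[
|\Ex\,\nu_3(f-q)_{123}\psi(\chi)\one_{X\times Y\times Z}|\le\sqrt{2\eta}+m^3\theta(m)\le\delta/2.
\]
For either value of $j$, it remains to pass from $\chi$ to $\chi^*$. Apply Lemma~\ref{lem:count}(ii) with $t=3$ to each pattern, absorbing the indicators of $X$, $Y$, and $Z$ into the functions on pairs. This does not increase the cut norms, so the cost is at most $4M^3\eta_1\le\delta/2$. \qed

\section{Proofs of the new results}\label{sec:apps}

Recall that a.a.s.\ $|T(G)|=(1+o(1))p^3n^3/6$ whenever $pn\to\infty$. If $f=\one_H$, then $\Ex\,\nu_3f_{123}=6|H|/(p^3n^3)$, so this average is $|H|/|T(G)|+o(1)$.

\subsection{The tetrahedron}

Write $\pi=\pi(\Tet)$. Let $H\subseteq T(G)$, let $f=\one_H$, and let $\tau=\Ex\,\nu_4f_{123}f_{124}f_{134}f_{234}$. The number of tetrahedra in $H$ is $\tau p^6n^4/24$. Apply Theorem~\ref{thm:main} with a parameter $\delta_1$ and $E_0=\emptyset$. Pointwise, we have
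\[
f_{123}f_{124}f_{134}+f_{123}f_{124}f_{234}-f_{123}f_{124}\le f_{123}f_{124}f_{134}f_{234}.
\]
This is the analogue of the inequality behind the counting proof of Mantel's theorem, on which~\cite{FrRo} also relies. Multiply it by $\nu_4$ and by the indicator of $q_{134}+q_{234}>1$, which is a function of the pattern, and take averages. Each of the three terms on the left involves at most three faces, so Theorem~\ref{thm:main}(b) gives
\begin{equation}\label{eq:Lambda}
\Lambda(q^*)\le\tau+3\delta_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tet}(i)]
Let $\gamma$ be given by Lemma~\ref{lem:round} for $\eps/3$, and let $\delta_1=\min\{\gamma/4,\eps/3\}$. If $\tau\le\gamma/4$, then $\Lambda(q^*)\le\gamma$ by~\eqref{eq:Lambda}. Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:round} then give
\[
|H|/|T(G)|\le\Ex\,q^*_{123}+\delta_1+o(1)<\pi+\eps.
\]
Hence the assertion holds with $\xi=\gamma/96$.
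\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\eps$ be small in terms of $\delta$. Let $\gamma\le\eps$ be given by Lemma~\ref{lem:round} for $\eps$, and let $\delta_1=\gamma/3$. Since $\tau=0$, we have $\Lambda(q^*)\le\gamma$. Moreover, $\Ex\,q^*_{123}\ge\pi-2\eps$ by Theorem~\ref{thm:main}(a). Lemma~\ref{lem:round} now gives $\mu(q^*)\le27\eps$.

Let $H_0=\{q>1/2\}\subseteq T(G)$, which is $M$-simple. Three applications of Theorem~\ref{thm:main}(a) give
\[
\Ex\,\nu_3|f-\one_{H_0}|=\Ex\,\nu_3f\one_{q\le1/2}+\Ex\,\nu_3(1-f)\one_{q>1/2}\le\mu(q^*)+3\delta_1\le28\eps,
\]
which proves (i).

Let $H_1=\{q^*>1/2\}$, so that $\Ex|q^*-\one_{H_1}|=\mu(q^*)$. By Theorem~\ref{thm:main}(a), $H_1$ is a $28\eps$-model of $H$. Consider a labelled tetrahedron in $H_1$. If all its faces have weight at least $3/4$, then the integrand of $\Lambda(q^*)$ is at least $9/32$ there. Otherwise, one of its faces has $\min\{q^*,1-q^*\}\ge1/4$. Hence $H_1$ has at most $(4\Lambda(q^*)+16\mu(q^*))n^4\le436\eps n^4$ labelled tetrahedra. By Theorem~\ref{thm:dense}(ii), deleting at most $\delta n^3/12$ edges makes $H_1$ tetrahedron-free. The result is a $\delta$-model of $H$.
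\end{proof}

\subsection{The generalised triangle}

\begin{proof}[Proof of Theorem~\ref{thm:F5}]
Choose $\eps$ small in terms of $\delta$, and $\delta_1$ small in terms of $\eps$. Apply Theorem~\ref{thm:main} with $\delta_1$ and $f=\one_H$, taking $E_0$ to be the set of edges that lie in at least three triangles of $H$. Let $E_0^*$ be the set of pairs whose label under $\chi^*$ lies in $\Sigma_0$.

If $x_1x_2x_3,x_1x_2x_4\in H$ and $x_3x_4\in E_0$, then $x_3x_4x_5\in H$ for some $x_5\notin\{x_1,x_2\}$, which gives a copy of $F_5$. So there is no such quadruple. Also, at most $2e(G)=o(p^3n^3)$ triangles of $H$ have an edge outside $E_0$. Parts (b) and (a) of Theorem~\ref{thm:main} therefore give
\[
\Ex\,q^*_{123}q^*_{124}\one_{x_3x_4\in E_0^*}\le\delta_1\quad\text{and}\quad\Ex\,q^*_{345}\one_{x_3x_4\notin E_0^*}\le\delta_1+o(1).
\]
Consequently, $\Ex\,q^*_{123}q^*_{124}q^*_{345}\le3\delta_1$.

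Form a $3$-graph by including each triple independently with probability $q^*$. By the inequalities of Markov and Hoeffding and Theorem~\ref{thm:main}(a), with positive probability it has at most $6\delta_1n^5$ labelled copies of $F_5$ and is a $2\delta_1$-model of $H$. By Theorem~\ref{thm:dense}(ii), $H$ has an $F_5$-free $\eps$-model $H^*$. In particular, $|H^*|\ge(\frac29-3\eps)\binom n3$.

Theorem~\ref{thm:dense}(iii) gives a partition $V_1\cup V_2\cup V_3$ such that at most $\delta n^3/2$ edges of $H^*$ miss one of the parts. For any $3$-graph, the number of such edges is one sixth of the sum of $e(V_i,V_j,V_k)$ over the $21$ triples $(i,j,k)$ with a repeated entry. Hence at most $(\delta/2+4\eps)p^3n^3\le\delta p^3n^3$ triangles of $H$ miss one of the parts.
\end{proof}

\subsection{Cones}

For cones, the whole forbidden configuration lives in one neighbourhood, and no rounding is needed. We use the following standard consequence of Theorem~\ref{thm:KLR}.

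\begin{lemma}\label{lem:hom}
For every $J$ as above and every $\eta>0$, there exist $K$ and $C$ such that if $p\ge Cn^{-1/m_2(J)}$, then a.a.s.\ the following holds. For every $J$-free $L\subseteq G$, there are a graph $R$ on $[K]$ that admits no homomorphism from $J$ and a map $\varphi\colon V\to[K]$ that sends all but at most $\eta pn^2$ edges of $L$ to edges of $R$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:reg} to $L$, with $\eps$ and $1/K_0$ small. Let $\varphi$ record the part containing each vertex, and let $R$ consist of the regular pairs of density at least $\eta p/2$. At most $\eta pn^2$ edges of $L$ lie outside these pairs. Suppose that $J$ has a homomorphism to $R$. Cut each cluster into $v(J)$ equal pieces, discarding the remainder, and give each vertex of $J$ its own piece of its image. The pairs of pieces that correspond to edges of $J$ are $(2v(J)\eps,p)$-regular and have density at least $\eta p/4$. By Theorem~\ref{thm:KLR}(i), $L$ contains $J$, a contradiction.
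\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones} for $p\ge Cn^{-1/m}$]
Let $\eta>0$ be small, and note that $p\ge Cn^{-1/2}$. Since $p^{m_2(J)}\cdot pn\ge C^m$, we may argue as in Lemma~\ref{lem:link}: a.a.s.\ the graph $G[N_a]$ satisfies Lemma~\ref{lem:hom} for all but $o(n)$ vertices $a$.

Let $H\subseteq T(G)$ be $F$-free. Each link $L_a=\{bc\colon abc\in H\}$ is a $J$-free subgraph of $G[N_a]$. Let $R_a$ and $\varphi_a\colon N_a\to[K]$ be given by Lemma~\ref{lem:hom}. For the exceptional vertices, let $R_a$ have no edges and let $\varphi_a$ be arbitrary. Define $\chi(a,b)=(\varphi_a(b),\varphi_b(a))$.

Let $\omega$ be any labelling with these labels, and let $\omega_1$ denote its first coordinate. Let $P(\omega)$ be the family of triangles $abc$ of the labelled graph such that
\[
\omega_1(a,b)\,\omega_1(a,c)\in E(R_a)
\]
for each of the three choices of the vertex $a$. The link of $a$ in $P(\omega)$ maps homomorphically to $R_a$, so $P(\omega)$ is $F$-free. The family $H_0=P(\chi)$ is $M$-simple for some $M=M(K)$, as we may add $R_a$ to the label of $(a,b)$. By Lemmas~\ref{lem:hom} and~\ref{lem:basic}(ii),
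\begin{equation}\label{eq:HH0}
|H\setminus H_0|\le2\eta p^3n^3.
\end{equation}

Take $\chi^*$ from Lemma~\ref{lem:count}(i), with an error parameter that is small in terms of $\eta$ and $K$, and let $H^*=P(\chi^*)$. Membership of $abc$ in $P(\omega)$ depends only on its pattern and on $(R_a,R_b,R_c)$, and there are boundedly many possibilities for these. Apply Lemma~\ref{lem:count}(ii) with $t=3$ to each possibility, absorbing the conditions on single vertices into the functions on pairs. It follows that $H^*$ is an $\eta$-model of $H_0$. Since $H^*$ is $F$-free,
\[
|H_0|\le\pi(F)|T(G)|+\eta p^3n^3.
\]
Together with~\eqref{eq:HH0}, this proves the upper bound on $\ex(T(G),F)$.

If, in addition, $|H|\ge(\pi(F)-\eta)|T(G)|$, then
\[
|H_0\setminus H|=|H_0|-|H|+|H\setminus H_0|\le4\eta p^3n^3.
\]
Thus $H$ differs from $H_0$ in at most $6\eta p^3n^3$ triangles, and $H^*$ is a $37\eta$-model of $H$. This proves the stability statement.
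\end{proof}

\subsection{Below the threshold}

Let $F$ be the cone over $J$, and let $J'\subseteq J$ attain $m_2(J)$. Let $W$ be the graph obtained from $J'$ by adding a vertex $z$ joined to all of its vertices, and fix an edge $e$ of $J'$. For each labelled copy of $W$ in $G$, delete from $T(G)$ the image of $e\cup\{z\}$. The remaining family is $F$-free.

Suppose that $1/n\ll p\le cn^{-1/m}$, where $c<1$. The number $Y$ of labelled copies of $W$ has expected value at most
\[
n^{v(J')+1}p^{v(J')+e(J')}=(np^m)^{v(J')-2}p^3n^3\le c^mp^3n^3.
\]
Passing to subsequences, we may assume that $np^m$ either tends to $0$ or is bounded away from $0$. In the first case, a.a.s.\ $Y=o(p^3n^3)$ by Markov's inequality. In the second, the definition of $m_2(J)$ implies that the expected number of copies of every nonempty subgraph of $W$ tends to infinity. Hence $Y$ is concentrated by Chebyshev's inequality. In both cases, a.a.s.\ $Y\le\eps|T(G)|$ if $c$ is small. This completes the proof of Theorem~\ref{thm:cones}.

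When $J=K_3$, we have $W=K_4$ and $m=3$, and the construction deletes every triangle that lies in a $K_4$. The remaining family contains neither $\Tet$ nor $F_5$. This proves Theorem~\ref{thm:tet}(ii). Since at most $(2/9+o(1))|T(G)|$ triangles of $G$ cross any partition into three parts when $p=cn^{-1/3}$, it also shows that the exponent in Theorem~\ref{thm:F5} is optimal. \qed

\end{document}
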